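# Tight bounds for online non-crossing matching, and a randomized algorithm beyond 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted points arrive online in the plane. Each may be joined on arrival to an earlier unmatched point, and the segments must not cross. We settle three open problems about this model.

- For weights in $[1,U]$, the optimal deterministic competitive ratio is $\Theta\big(\sqrt{\log U}\,2^{-\sqrt{2\log U}}\big)$.
- For arbitrary weights with revocation, it is exactly $1/2$.
- Solving the bichromatic problem optimally takes $n\log n-\Theta(n)$ bits of advice.

We also show that the known randomized ratio $1/3$ for arbitrary weights is not optimal: the optimum lies in $[17/50,\,3/7]$. For unit weights we raise the best known randomized ratio from $0.67034$ to $7/10$.

## 1. Introduction

Points with positive weights arrive one at a time. No three are collinear, and their number is not announced. An algorithm may match the arriving point to an earlier unmatched point if the segment between them crosses no existing edge. Its profit ALG is the total weight of the matched points.

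As in [2], inputs have even length, so the offline optimum equals the total weight $W$. An algorithm is *$\rho$-competitive* if $\mathbb E[\mathrm{ALG}]\ge\rho W-c$ on all inputs, for a constant $c$. When weights lie in a known interval $[1,U]$, the constant may depend on $U$. Randomized algorithms face an oblivious adversary. Logarithms are binary.

There are two standard variants.

- With *revocation* [2], the algorithm may delete one edge when a point arrives, before deciding how to match that point.
- In the *bichromatic* problem [1], $n$ blue points are given and $n$ red points arrive online. A red point may be matched on arrival to a blue point. A perfect non-crossing matching always exists. The *advice complexity* is the number of bits that an oracle knowing the input must supply for an online algorithm to find one.

### Previous results

Bose, Carmi, Durocher, Kamali and Sajadpour [1] showed that the optimal deterministic ratio for unit weights is $2/3$. Kamali, Nikbakht and Sajadpour [3] obtained $235/351\approx0.6695$ with randomization. Li and Lin [5] recently improved this to $0.67034$. They also lowered the upper bound for randomized algorithms from $16/17$ [2] to $6/7$.

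Boyar, Kamali, Larsen, Lavasani, Li and Pankratov [2] introduced weights. They studied bounded weights, randomization and revocation, and asked for the gap to be closed in any of these settings.

For the bichromatic problem, [1] claimed that $\log n!$ advice bits are necessary. Lavasani and Pankratov [4] found an error in the proof and showed that the answer in convex position is $2n-\Theta(\log n)$. They left open whether the answer in the plane is $O(n)$ or $\omega(n)$.

| Setting | Best previous bounds | This paper |
|---|---|---|
| Deterministic, weights in $[1,U]$ | $\Omega(2^{-2\sqrt{\log U}})$ and $O(2^{-\sqrt{\log U}})$ [2] | $\Theta(\sqrt{\log U}\,2^{-\sqrt{2\log U}})$ |
| Deterministic, revocation, arbitrary weights | $0.2862$ and $2/3$ [2] | exactly $1/2$ |
| Randomized, arbitrary weights | $1/3$ [2] and $6/7$ [5] | $17/50$ and $3/7$ |
| Randomized, unit weights | $0.67034$ and $6/7$ [5] | at least $7/10$ |
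| Bichromatic advice | $2n-O(\log n)$ [4] and $O(n\log n)$ [1] | $n\log n-\Theta(n)$ |

### New results

**Theorem 1.** For weights in $[1,U]$, the optimal deterministic competitive ratio is $\Theta\big(\sqrt{\log U}\;2^{-\sqrt{2\log U}}\big)$ as $U\to\infty$.

**Theorem 2.** With revocation and arbitrary weights, a deterministic algorithm achieves $\mathrm{ALG}\ge W/2$. No deterministic algorithm has a larger competitive ratio.

**Theorem 3.** Without revocation, the following hold.

(a) A randomized algorithm matches every point with probability at least $17/50$. Hence $\mathbb E[\mathrm{ALG}]\ge\frac{17}{50}W$ for arbitrary weights.

(b) For arbitrary weights, no randomized algorithm has ratio above $3/7$.

(c) For unit weights, a randomized algorithm has ratio $7/10$.

**Theorem 4.** The advice complexity of the bichromatic problem in the plane lies between $\log n!-n\log 3$ and $\lceil\log n!\rceil$.

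Theorem 1 is tight up to a constant factor, Theorem 2 is exact, and Theorem 4 determines the leading term. Theorem 3 does not determine the randomized ratios. All proofs are self-contained.

## 2. Cells and regions

Like earlier algorithms [1, 2, 3], ours use convex partitions. Except in Section 4, a *cell* is a nonempty open convex set. The cells are disjoint and cover the plane apart from pieces of lines through two points that have already arrived. By general position, every future point falls in a cell.

A *token* of a cell is an unmatched point in its closure that has been assigned to it. A point is a token of at most one cell. If $a$ lies in a cell and $b\ne a$ lies in its closure, *cutting along $ab$* replaces the cell by its two sides of the line $ab$. Both sides have $a$ and $b$ in their closure.

New cells will always be disjoint from existing edges. An edge drawn in a cell joins a point of the cell to an unmatched point of its closure, so it lies in the cell apart from possibly one endpoint. It therefore crosses neither edges older than the cell nor edges drawn in other cells.

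For points on a circle, $M$ non-crossing edges divide the disc into $M+1$ *regions*. Each region has an arc of the circle on its boundary. A new point can be matched only to an unmatched point of its own region.

## 3. Bounded weights: proof of Theorem 1

Put $s=\sqrt{2\log U}$ and assume that $s$ is large. We show that the optimal ratio is $\Theta(s2^{-s})$.

### 3.1 The algorithm

As in [2], the algorithm lets tokens accumulate and matches along halving lines. The new ingredient is a potential function that prices each additional token.

**Lemma 5.** If $p$ arrives in a cell with $m\ge1$ tokens, there is a token $q$ such that each side of the line $pq$ contains at least $m/2-1$ other tokens.

*Proof.* Rotate a directed line about $p$ through a half-turn, starting from a position that contains no token. The number of tokens on its left goes from some $a$ to $m-a$ in $m$ steps of $\pm1$. Some step is therefore between values $j$ and $j+1$ with $j\le m/2\le j+1$. Let $q$ be the token met at that step. The two sides contain $j$ and $m-1-j$ other tokens. ∎

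We want a positive decreasing function $b$ with $2b(m/2)\approx R\,(b(m)-b(m+1))$. This is a discrete pantograph equation, and we use a sum of exponentials, as is classical for the continuous equation [6]. Set
$$k=\lceil s-\log s\rceil+7,\qquad h=\lfloor\log k\rfloor,\qquad R=2^{k+2},\qquad q_i=\exp(-2^{-i}).$$
Define
$$c_{-h}=2U,\qquad c_i=\frac{2c_{i-1}}{R(1-q_i)q_i^2}\quad(-h<i\le k),$$
$$b(m)=\sum_{i=-h}^k c_iq_i^m,\qquad \theta(m)=b(m)-b(m+1)=\sum_{i=-h}^k c_i(1-q_i)q_i^m .$$
The function $b$ is positive and decreasing on the reals.

**Lemma 6.** We have $\theta(0)\ge U$, and $2b(m/2-1)\le R\,\theta(m)+4$ for all $m\ge1$.

*Proof.* We have $1-q_i\ge\frac12\min(1,2^{-i})$. In particular, $\theta(0)\ge c_{-h}/2=U$. The same bound gives
$$c_i/c_{i-1}\le 2^{\max(i,0)-k}\exp(2^{1-i}).$$
Since $\sum_{i>-h}2^{1-i}=2^{h+1}\le2k$ and $e^2<8$,
$$\log c_k\le 1+\log U-k(k+h)+\frac{k(k+1)}2+3k\le\log U-\frac k2\,(k+2\log k-11).$$
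For large $s$ we have $\log k\ge\log s-1$, so
$$k(k+2\log k-11)\ge(s-\log s+7)(s+\log s-6)\ge s^2=2\log U.$$
Thus $c_k\le1$. Finally, $q_i=q_{i+1}^2$ and the recurrence for $c_i$ give
$$2b(m/2-1)=\sum_{i=-h}^k2c_iq_{i+1}^{m-2}=R\sum_{i=-h+1}^kc_i(1-q_i)q_i^m+2c_kq_{k+1}^{m-2}\le R\,\theta(m)+4.\qquad∎$$

**Algorithm.** Start with the plane as the only cell. Suppose a point $p$ of weight $w$ arrives in a cell with $m$ tokens.

- If $w\le\theta(m)$, make $p$ a token.
- Otherwise $m\ge1$, because $\theta(0)\ge U$. Match $p$ to the token $q$ of Lemma 5 and cut along $pq$. Every other token goes to the side containing it.

Let $\Phi$ be the sum over all cells of $b(\text{number of tokens})$. It starts at $b(0)$ and stays positive. A step of the first kind decreases $\Phi$ by $\theta(m)\ge w$. Since $w\ge 1$, a step of the second kind increases it by at most
$$2b(m/2-1)\le Rw+4\le(R+4)w.$$

Let $W_1\le\mathrm{ALG}$ be the weight of the points matched on arrival. Then $W-W_1\le b(0)+(R+4)W_1$, so
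$$W\le(R+5)\,\mathrm{ALG}+b(0).$$
Here $b(0)$ depends only on $U$, and $R=O(2^s/s)$. The ratio is therefore $\Omega(s2^{-s})$.

### 3.2 The adversary

All points lie on a circle. As in [2], we first create many regions and then attack them separately. Our attack presents points in batches of carefully chosen sizes.

Let $K=\lfloor s-\log s-1\rfloor$ and $T=2^K$. Put $w_{K+1}=1$ and, for $j=K,\dots,1$,
$$a_j=\Big\lceil\frac{2^j}{2K}\Big\rceil,\qquad w_j=\frac{T\,w_{j+1}}{a_j}.$$
Since $a_j\le T/2$, we have $w_j\ge2w_{j+1}$. All these weights lie in $[1,U]$, because
$$\log w_1\le\sum_{j=1}^K\big(K+\log(2K)-j\big)=\frac K2(K+2\log K+1)\le\frac12\Big(K+\log K+\frac12\Big)^2\le\log U.$$

**Lemma 7.** Suppose a region has at most $T/2-1$ unmatched points, all of weight 1. The adversary can present points of total weight $P\ge T$ in this region while the algorithm gains at most $4P/T$.

*Proof.* Run stages $j=K,K-1,\dots,1$. In stage $j$, present points of weight $w_j$ in the current region until one is matched or $a_j$ have been presented. If none is matched, stop. Otherwise the new edge splits the region, and we continue in the part with fewer unmatched points.

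Let $x_j$ be one plus the number of unmatched points in the current region when stage $j$ starts. Define $x_0$ in the same way after stage 1. If stage $j$ ends in a match, then $x_{j-1}\le(x_j+a_j-1)/2$, and hence
$$\frac{x_{j-1}}{2^{j-1}}<\frac{x_j}{2^j}+\frac1{2K}.$$
Initially $x_K/2^K\le1/2$. If all $K$ stages ended in a match, we would get $x_0<1$, which is impossible.

So the attack stops in some stage $j$, and $P\ge a_jw_j=Tw_{j+1}\ge T$. The edge made in a stage $i>j$ has weight at most $2w_i$. The total gain is therefore at most $4w_{j+1}\le4P/T$. ∎

Present $N$ points of weight 1, with $N$ even, and let $M$ be the number of edges made. If $M\le8N/T$, stop. In this case $\mathrm{ALG}\le16W/T$.

Otherwise the $M+1$ regions contain on average fewer than $T/8$ unmatched points. At least half of them contain fewer than $T/4$. Apply Lemma 7 to each of these regions. The weight added is $P^*\ge T(M+1)/2$, so
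$$\mathrm{ALG}\le2M+4P^*/T\le8P^*/T.$$
If the length is odd, add one more point.

In either case $\mathrm{ALG}\le16W/T+2U$, and $W\ge N$ is arbitrarily large. The ratio is at most $16/T=O(s2^{-s})$. This proves Theorem 1. ∎

## 4. Revocation: proof of Theorem 2

In this section, cells are convex sets that partition the plane exactly. When we split a cell by a line, the line goes to one of the two parts. Write $w(ab)=w(a)+w(b)$.

Match the first two points, and from then on maintain the following invariant.

> Every cell contains exactly one edge $ab$ and at most two other input points. These points are unmatched and have total weight at most $w(ab)$. If there are two, they lie on opposite sides of the line $ab$.

Let $p$ arrive in a cell with edge $ab$.

1. *The cell has no unmatched point.* If $w(p)\le w(ab)$, do nothing. Otherwise replace $ab$ by $pa$. The unmatched point $b$ is then lighter than $p$.
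2. *It has one unmatched point $u$, and $pu$ does not cross $ab$.* Add the edge $pu$. Split the cell by a line strictly separating the two segments.
3. *It has one unmatched point $u$, and $pu$ crosses $ab$.* If $w(pu)>w(ab)$, replace $ab$ by $pu$. Otherwise do nothing. The unmatched points are now the ends of the lighter diagonal, so they lie on opposite sides of the edge.
4. *It has two unmatched points $u,v$.* One of them, say $u$, is on the same side of the line $ab$ as $p$. Add the edge $pu$. Split the cell by a line parallel to $ab$ that strictly separates $\{p,u\}$ from $\{a,b,v\}$.

Each case preserves the invariant, revokes at most one edge, and creates an edge only at $p$. Edges lie in disjoint convex cells, so they do not cross. Summing the invariant over the cells gives $\mathrm{ALG}\ge W/2$.

For the upper bound, present three points of weight $\Lambda$ on a circle, followed by a fourth of the same weight.

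- If the algorithm holds no edge after three points, place the fourth anywhere on the circle.
- If it holds an edge, place the fourth so that this edge separates it from the unmatched point.

In both cases the algorithm ends with at most one edge, so $\mathrm{ALG}\le W/2$. Letting $\Lambda\to\infty$ eliminates the additive constant. ∎

## 5. Randomization: proof of Theorem 3

The $1/3$-competitive algorithm of [2] cuts a cell at every arrival, whether or not it draws an edge, and its partition depends only on the input. This approach cannot give a larger matching probability on arrival. If points are matched on arrival with probability $p$, then about $n$ cells share about $(1-2p)n$ tokens in expectation. Each cell needs a token with probability $p$, which forces $p\le1/3$.

We keep the idea of cutting without matching, but let the partition depend on the coin tosses. This allows us to create fewer cells.

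### 5.1 Part (a): matching each point with probability 17/50

We define a recursive procedure $\mathcal P(C,u,\tau)$ that handles all future points in a cell $C$. The *marker* $u$ is an earlier input point in the closure of $C$. If $\tau=1$, then $u$ is a token of $C$. If $\tau=0$, the cell has no token.

**Proposition 8.** Fix $C$, $u$ and a finite sequence of future points in $C$. If $\tau=1$ with probability $2/5$, then $\mathcal P(C,u,\tau)$ matches each point of the sequence on arrival with probability at least $17/50$.

We describe the procedure and prove the proposition together, by induction on the length of the sequence.

The *mass* of an event is 250 times its probability. Thus $\tau=1$ has mass 100, and each point must be matched in mass at least 85. To do something "in mass $a$" of an event of mass $b$ means to toss a fresh coin of bias $a/b$ when that event occurs.

**Recursive calls.** The procedure ends by *releasing* subcells, each with at most one token. Suppose a subcell $Q$ is released in an event of mass $M$, and has a token in mass at least $2M/5$. We then call $Q$ *funded*, and treat it as follows.

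1. Discard its token at random, so that it has a token in mass exactly $2M/5$.
2. If it has a token, use that token as the marker. Otherwise draw the marker from the distribution of the token conditioned on there being one.
3. Call $\mathcal P$ on $Q$ with fresh coins.

All the probabilities needed are fixed by the numbers below, so these steps can be done online. Conditioned on the release of $Q$ and on its marker, $Q$ has a token with probability exactly $2/5$. By induction, conditioned on the release of $Q$, every later point in $Q$ is matched on arrival with probability at least $17/50$.

**The first two points.** Let $x$ and $y$ be the first two points in $C$.

- If $\tau=1$, match $x$ to $u$ in mass 85 (event $A$). In the remaining mass 15, match $y$ to $x$ (event $F$).
- If $\tau=0$, match $y$ to $x$ in mass 70 (event $B$). In the remaining mass 80, draw no edge (event $D$).

| Event | Mass | Edge | Available points |
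|---|---|---|---|
| $A$ | 85 | $ux$ | $y$ |
| $F$ | 15 | $xy$ | $u$ |
| $B$ | 70 | $xy$ | none |
| $D$ | 80 | none | $x,y$ |

Each of $x$ and $y$ is matched on arrival in mass 85.

The line $\ell=ux$ divides $C$ into a part $L$ containing $y$ and a part $R$. We postpone all cuts until the third point $v$ arrives in $C$.

**Case 1: $v\in R$.** Let $S$ be the intersection of $C$ with the open convex angle $yxv$. Since $y$ and $v$ are on opposite sides of $\ell$, exactly one ray of $\ell$ from $x$ lies in this angle. That ray divides $S$ into $L_1\subset L$ and $R_1\subset R$.

The line $xy$ cuts $L$ into $L_1$ and a second cell $L_2$. The line $xv$ cuts $R$ into $R_1$ and a second cell $R_2$. Thus $C$ is tiled by the four cells $L_1,L_2,R_1,R_2$, and also by the three cells $S,L_2,R_2$.

Split $D$ into $D_1$ of mass 76 and $D_2$ of mass 4. Match $v$ to $x$ in $D_1$, and match $v$ to $u$ in mass 9 of $F$. So $v$ is matched in mass 85.

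Throughout $F$, cut $R$ along $vu$ and release both sides. In the mass 6 where $v$ is unmatched, give $u$ to one side and $v$ to the other. Both sides are funded, since $6/15=2/5$.

The other cells are released according to the next table. A dash means that the cell is not released in that event. The entry "$y$: 40" means that the cell is released throughout the event and receives the token $y$ in mass 40. An entry 0 means that it is released without a token.

| Event (mass) | $L_1$ | $L_2$ | $S$ | $R_1$ | $R_2$ |
|---|---|---|---|---|---|
| $A$ (85) | $y$: 40 | $y$: 45 | – | $v$: 34 | $v$: 51 |
| $F$ (15) | 0 | 0 | – | – | – |
| $B$ (70) | – | 0 | $v$: 31 | – | $v$: 39 |
| $D_1$ (76) | – | $y$: 51 | $y$: 25 | – | 0 |
| $D_2$ (4) | – | $y$: 4 | $x$: 4 | – | $v$: 4 |
| Token mass / release mass | 40/100 | 100/250 | 60/150 | 34/85 | 94/235 |

In each row, the masses assigned to any one point add up to the mass of the event, so they can be chosen disjoint. Every assigned point is available and lies in the closure of its cell. In every event, the edges drawn do not cross and lie on boundaries of the released cells. All five fractions equal $2/5$, so all the cells are funded.

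**Case 2: $v\in L$.** The line $xy$ divides $C$ into a part $H$ containing $v$ and a part $H'$. Split $D$ into $D_1,D_2,D_3$ of masses $42,15,23$.

In $A\cup F\cup D_1$, which has mass 142, cut $C$ along $\ell$ and treat the two parts as follows.

- **The part $R$.** Release it, with token $u$ in $F$ and token $x$ in $D_1$. It is funded, since $57/142>2/5$.
- **The part $L$.** In $A\cup D_1$, which has mass 127, the point $y$ is available and $L$ contains no edge.
  - In mass 117 of this event, cut $L$ along $vy$ and release both sides. Within that mass, match $v$ to $y$ in mass 70. In the other 47, give one of $v,y$ to each side. Both sides are funded, since $47/117>2/5$.
  - In the remaining mass 10, and also in $F$, release $L\cap H$ and $L\cap H'$. The first always receives $v$. The second receives $y$ in the mass 10 where $y$ is available. Both are funded, with fractions $25/25$ and $10/25$.

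In $B\cup D_2\cup D_3$, which has mass 108, cut $C$ along $xy$ and treat the two parts as follows.

- **The part $H$.** Cut it along $vy$ and release both sides. In $D_2$, match $v$ to $y$. In the other mass 93, give $v$ to a uniformly random side. Both sides are funded, since $46.5/108>2/5$.
- **The part $H'$.** It holds no token in $B$, the token $x$ in $D_2$, and the tokens $x,y$ in $D_3$. Wait for the first later point $v'$ in $H'$.
  - In $D_2\cup D_3$, match $v'$ to $x$. This has conditional probability $38/108>17/50$.
  - In all three events, cut $H'$ along $v'x$ and release both sides. The side whose closure contains $y$ receives $y$ in $D_3$, and receives $v'$ in mass 23 of $B$. The other side receives $v'$ in the remaining mass 47 of $B$. Both are funded, since $46/108>2/5$.

In Case 2, $v$ is matched in mass $70+15=85$. Again the edges do not cross and lie on boundaries of the released cells.

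**Completing the induction.** Each of the first three points is matched on arrival in mass 85. Fix a later point $z$. In every outcome, either $z$ falls in a released funded cell, or it plays the role of $v'$ in $H'$. These alternatives partition the probability space. Conditioned on each of them, $z$ is matched on arrival with probability at least $17/50$. This proves Proposition 8. ∎

For Theorem 3(a), let $p_1$ be the first input point, choose $\tau=1$ with probability $2/5$, and run $\mathcal P(\mathbb R^2,p_1,\tau)$. Proposition 8 covers all later points. The point $p_1$ is matched in event $A$, which has probability $17/50$. The algorithm never looks at the weights. ∎

### 5.2 Part (b): the upper bound 3/7

Rapidly growing weights force a $\rho$-competitive algorithm to match points *on arrival* with probability about $\rho$. It then matches a fraction $2\rho$ of all points. Some care is needed, because the input may end only at even times.

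Fix a $\rho$-competitive algorithm and $\delta>0$. Give the $t$-th point weight $\Lambda^t$. For even $t$, the input may end at time $t$, and the earlier points weigh at most $\Lambda^t/(\Lambda-1)$ in total. So for large $\Lambda$, every even-numbered point of every such input is matched on arrival with probability at least $\rho-\delta$.

All points will lie on a circle. The odd-numbered points are *dummies*. They form a fixed sequence on the lower semicircle that converges monotonically to a point $d$. The even-numbered points lie on the upper semicircle.

**Isolating an arc.** Consider pairs $(\sigma,I)$, where $\sigma$ is such an input of even length and $I$ is an open arc of the upper semicircle containing no point of $\sigma$. Let $E(\sigma,I)$ be the event that, after $\sigma$, some edge separates $I$ from $d$. That edge also separates $I$ from all later dummies.

Let $\alpha$ be the supremum of $\Pr[E(\sigma,I)]$ over all pairs. Fix a pair whose event $E$ has probability at least $\alpha-\delta$.

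Extend $\sigma$ by any points $z_1,\dots,z_n\in I$, each preceded by a dummy. Just after $z_i$ is processed, consider two short empty subarcs of $I$, one on either side of $z_i$. If $E$ holds, both are separated from $d$. If $z_i$ was matched on arrival, its edge separates at least one of them from $d$. By the definition of $\alpha$,
$$2\alpha\ge2\Pr[E]+\Pr[z_i\text{ is matched on arrival and }E\text{ fails}].$$
The last probability is therefore at most $2\delta$. So with probability at least $\beta:=\rho-3\delta$, the event $E$ holds and $z_i$ is matched on arrival. Its partner is then another $z_j$ or a point of $\sigma$.

Let $Y$ be the number of edges with both ends among $z_1,\dots,z_n$. We have shown that, for every sequence in $I$,
$$\mathbb E[Y]\ge\beta n-|\sigma|.\tag{1}$$

**A parity test.** We finish with the random extension used by Li and Lin [5] for their $6/7$ bound. Present $N$ points in $I$, and let $M$ be the number of edges among them. These edges define $M+1$ regions. Each region contains at least one of the $N+1$ gaps into which the points divide $I$.

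Now put a new point in each gap independently with probability $1/2$. In each region, count the points $z_i$ that are not endpoints of the $M$ edges. This count is odd with probability $1/2$. When it is odd, one of these points is never matched to another $z_j$. Hence
$$\mathbb E[n-2Y]\ge\mathbb E[M]/2.$$
Applying (1) to both sides, with $\mathbb E[n]=(3N+1)/2$, gives
$$(1-2\beta)\frac{3N}2\ge\frac{\beta N}2-O(1).$$
Letting $N\to\infty$ gives $\beta\le3/7$. Since $\delta$ was arbitrary, $\rho\le3/7$. ∎

### 5.3 Part (c): unit weights

Again a cell has a marker $u$ in its closure. This time $u$ is a token with probability $1/4$. When the first point $x$ arrives in the cell, do one of the following.

1. If $u$ is a token, match $x$ to $u$ and cut along $xu$.
2. If $u$ is not a token, then with probability $1/3$ cut along $xu$ and give $x$ to a uniformly random side.
3. Otherwise wait for a second point $y$ and cut along $xy$. With probability $3/4$, match $y$ to $x$. With probability $1/4$, give $x$ to the left side and $y$ to the right side.

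Then recurse on both sides. In branches 1 and 2, both markers are $x$. In branch 3, the left marker is $x$ and the right marker is $y$.

The branches have probabilities $1/4$, $1/4$ and $1/2$. Conditioned on "branch 1 or 2", each side has a token with probability $1/4$. The same holds conditioned on branch 3.

Suppose $n$ points arrive in the cell. We claim that the expected number of points left unmatched, counting the initial token if present, is at most $0.3n+0.45$. For $n=0$ this number is $1/4$, and for $n=1$ it is $3/4$. For $n\ge2$, induction bounds it by
$$\tfrac12\big(0.3(n-1)+0.9\big)+\tfrac12\big(0.3(n-2)+0.9\big)=0.3n+0.45.$$

Start with the whole plane, using the first input point as the marker. Make it a token with probability $1/4$, and abandon it otherwise. On an input of $n$ points, at most $0.3n+0.9$ remain unmatched in expectation. ∎

## 6. Advice: proof of Theorem 4

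The upper bound holds because the oracle can write down the matching. For the lower bound, we build one input for each permutation $\pi$ of $\{1,\dots,n\}$. We then show that a deterministic algorithm succeeds on at most $3^n$ of them.

**Construction.** Take blue points $b_1,\dots,b_n$ in general position, with $b_i$ very close to $(i,1)$. Take a small open disc $D_1$ about the origin. We can arrange that all triples $(r,b_i,b_j)$ with $r\in D_1$ and $i<j$ have the same orientation.

Suppose an open disc $D_t\subseteq D_1$ has been defined from $\pi(1),\dots,\pi(t-1)$. Choose the red point $r_t\in D_t$ in general position with the blue points and the earlier red points. This choice does not depend on $\pi(t)$.

Now let $i=\pi(t)$. Choose $c\in D_t$ on the line $b_ir_t$ so that $r_t$ lies strictly between $c$ and $b_i$.

If $j$ is strictly between $i$ and another index $l$, then the segments $cb_j$ and $r_tb_l$ cross properly, by the following two facts.

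- The points $b_i$ and $b_j$ lie on the same side of the line $r_tb_l$, and $c$ lies on the opposite side from $b_i$. So this line separates $c$ from $b_j$.
- The points $b_i$ and $b_l$ lie on opposite sides of the line $cb_j$, and $r_t$ lies on the same side as $b_i$. So this line separates $r_t$ from $b_l$.

These finitely many crossings persist when $c$ is moved slightly. Let $D_{t+1}\subseteq D_t$ be an open disc about $c$ throughout which they all persist. All later red points lie in $D_{t+1}$.

**Counting.** Fix a deterministic algorithm. Call $\pi$ *good* if the algorithm finds a perfect matching on the corresponding input. For a good $\pi$, let $b_{\mu(t)}$ be the partner of $r_t$. The index $\mu(t)$ is determined by $\pi(1),\dots,\pi(t-1)$. Moreover,
$$\text{every index strictly between }\pi(t)\text{ and }\mu(t)\text{ belongs to }\{\mu(1),\dots,\mu(t-1)\}.\tag{2}$$
Otherwise the edge $r_tb_{\mu(t)}$ would hide an unmatched blue point from all later red points.

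Fix a prefix $\pi(1),\dots,\pi(t-1)$ of a good permutation. It determines $\mu(1),\dots,\mu(t)$. Let $J$ be the maximal interval of consecutive integers that contains $\mu(t)$ and is contained in $\{\mu(1),\dots,\mu(t)\}$. Let $J^+$ be $J$ together with its two neighbouring integers.

Those two neighbours are not in $\{\mu(1),\dots,\mu(t)\}$. So (2) gives $\pi(t')\in J^+$ for every $t'\le t$ with $\mu(t')\in J$. Exactly $|J|-1$ such times $t'$ precede $t$, and their values $\pi(t')$ are distinct. Since $|J^+|=|J|+2$, at most three values remain for $\pi(t)$. Hence there are at most $3^n$ good permutations.

An algorithm that reads at most $B$ advice bits is a family of at most $2^B$ deterministic algorithms. Every permutation must be good for one of them, so $2^B3^n\ge n!$. ∎

## 7. What remains open

The exact randomized ratios are still unknown. They lie in $[17/50,\,3/7]$ for arbitrary weights and in $[7/10,\,6/7]$ for unit weights.

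The upper bound in Theorem 2 uses the fact that arbitrary weights can be scaled. It does not determine the ratio with revocation when the additive constant may depend on the largest weight.

The advice complexity of the monochromatic problem is known to be linear [2, 4], and we have not determined its leading constant.
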